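\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\fA}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\der}{\mathrm{Der}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\exter}{{\textstyle\bigwedge}}
\newcommand{\demo}{\noindent{\sl Proof: }}
\newcommand{\findem}{~\hfill$\square$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\begin{center}
{\large\bf $SU(n)$-CONNECTIONS AS NONCOMMUTATIVE $1$-FORMS:\\
\bigskip
A DIRECT PROOF}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a simpler proof of the theorem of Dubois-Violette and Masson which
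identifies the connections on an $SU(n)$-vector bundle with an affine space
of noncommutative $1$-forms on its algebra of endomorphisms. A single global
formula lifts each derivation of this algebra to an operator on the bundle.
The $1$-form of a connection is the difference between the connection and
this lift, and the inverse map is obtained by adding the lift back. Nothing
has to be known in advance about derivations of matrix algebras, and nothing
has to be glued.
\end{abstract}

\bigskip

Dubois-Violette and Masson proved in \cite{DVM} that the $SU(n)$-connections
on a vector bundle $E$ can be identified with certain noncommutative
$1$-forms on the algebra $\fA$ of endomorphisms of $E$. Their argument, taken
up in \cite{MS,SER} (see also the review \cite{MAS}), goes from $E$ to $\fA$:
a connection splits an exact sequence of derivations, and the $1$-form comes
from the projection on the inner ones. One returns to $E$ through local
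expressions, or through the identification of $\der(\fA)$ with the Atiyah
algebroid of the frame bundle \cite{LM}. The present proof goes the other way.
We first make every derivation $\cX$ of $\fA$ act on $E$ by an operator
$D_\cX$, adapting a classical device of operator theory \cite{CHE}. The theorem
is then the identity $\nabla^E_X=D_\cX+\alpha(\cX)$, read in both directions.

Section~\ref{not} fixes the notations. The operators $D_\cX$ are constructed
in Section~\ref{lift} and the theorem is proved in Section~\ref{conn}.
Section~\ref{curv} shows that the formulas for curvature and gauge
transformations follow from the same identity. No result of \cite{DVM} is
assumed.

\section{Endomorphisms, derivations and operators}\label{not}

\subsection{The vector bundle}

Let $M$ be a paracompact smooth manifold of finite dimension. Functions and
vector fields are complex valued, and $\cZ=C^\infty(M)$. Let $E$ be an
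$SU(n)$-vector bundle over $M$: it has rank $n$ and carries a hermitian form
$\langle\, ,\rangle$, antilinear on the left, and a section $\nu$ of
$\exter^nE$ of length one. We regard $\fA=\Gamma(\End(E))$ as the algebra of
$\cZ$-linear operators on $\Gamma(E)$, and write $\fA_0$ for its traceless
elements. For $s\in\Gamma(E)$ and $\epsilon\in\Gamma(E^*)$, the element
$s\epsilon\in\fA$ is the operator $t\mapsto\epsilon(t)s$.

Two textbook facts will be used. Neither requires $M$ to be compact or
connected.

\smallskip
(a) $E$ is a direct summand of a trivial bundle of finite rank
\cite[Ch.~II]{GHV}. We can thus fix finitely many $e_i\in\Gamma(E)$ and
$\epsilon^i\in\Gamma(E^*)$ with $\sum_ie_i\epsilon^i=1$. Then
\begin{equation}\label{dual}
\sum_i\epsilon^i(Se_i)=\tr S,\qquad\quad \sum_i(s\epsilon^i)\,e_i=ns
\end{equation}
for all $S\in\fA$ and $s\in\Gamma(E)$.

\smallskip
(b) $M$ has an immersion $(x^1,\dots,x^k)$ into some $\mathbb R^k$ \cite{WHI}.
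A left inverse of its differential provides vector fields $Y_a$ such that
$X=\sum_aX(x^a)Y_a$ for every vector field $X$.

\smallskip
If a linear operator $T$ on $\Gamma(E)$ commutes with $\fA$, applying it to
the second identity (\ref{dual}) gives $nTs=\sum_i\epsilon^i(Te_i)\,s$. So
{\sl the commutant of $\fA$ is $\cZ$}. In particular $\cZ$ is the center of
$\fA$.

\subsection{The differential calculus}

A derivation $\cX\in\der(\fA)$ preserves the center, on which it acts as a
vector field $\rho(\cX)$. We write $X$ for $\rho(\cX)$ and $Y$ for
$\rho(\cY)$. The derivation is {\sl real} if it equals
$\cX^\dagger:S\mapsto(\cX S^*)^*$. Note that $\rho(\cX^\dagger)=\bar X$.

Following \cite{MDV,DVM}, let $\underline\Omega^1_\der(\fA)$ be the space of
$\cZ$-linear maps $\der(\fA)\to\fA$, and set $\hat dS(\cX)=\cX S$. The finite
sums of terms $S\,\hat dS'$ form a subspace $\Omega^1_\der(\fA)$. A form
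$\alpha\in\underline\Omega^1_\der(\fA)$ is {\sl traceless} if its values lie
in $\fA_0$, and {\sl antihermitian} if $\alpha(\cX)+\alpha(\cX)^*=0$ whenever
$\cX$ is real. We call it {\sl normalized} if
\[
\alpha(ad_\gamma)=-\gamma\qquad\mbox{for all }\gamma\in\fA_0 .
\]

\subsection{First order operators}

Let $\cA(E)$ be the space of linear operators $T$ on $\Gamma(E)$ satisfying
$T(fs)=X(f)s+fTs$ for some vector field $X$, the {\sl symbol} of $T$. The
operators of symbol zero are the elements of $\fA$. For $T\in\cA(E)$, the map
$ad_T:S\mapsto[T,S]$ is a derivation of $\fA$, and $\rho(ad_T)$ is the symbol
of $T$. A connection on $E$ is a $\cZ$-linear map $X\mapsto\nabla^E_X\in\cA(E)$
such that $\nabla^E_X$ has symbol $X$. The connection it induces on $\End(E)$
is $\nabla_XS=[\nabla^E_X,S]$.

An operator $T\in\cA(E)$ is local and acts on $\Gamma(\exter^nE)$ by the
Leibniz rule. Define $\tau(T)\in\cZ$ and, when the symbol $X$ is real,
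$H(T)\in\fA$ by
\[
T\nu=\tau(T)\,\nu,\qquad\quad
\langle s,H(T)t\rangle=\langle Ts,t\rangle+\langle s,Tt\rangle-X\langle s,t\rangle
\]
(the last expression is $\cZ$-sesquilinear in $s,t$). The map $\tau$ is
$\cZ$-linear, $H$ is additive, and
\begin{equation}\label{tauH}
\tau(\gamma)=\tr\gamma,\qquad H(\gamma)=\gamma+\gamma^*
\qquad\mbox{for }\gamma\in\fA .
\end{equation}
By definition, $\nabla^E$ is an {\sl $SU(n)$-connection} if it preserves $\nu$
and the hermitian form, that is, if $\tau(\nabla^E_X)=0$ for all $X$ and
$H(\nabla^E_X)=0$ for all real $X$.

\section{Lifting derivations to the vector bundle}\label{lift}

\begin{prop}\label{D}
For each $\cX\in\der(\fA)$ there is a unique $D_\cX\in\cA(E)$ such that
\[
ad_{D_\cX}=\cX\qquad\mbox{and}\qquad\tau(D_\cX)=0 .
\]
If $\cX$ is real, then $H(D_\cX)=0$.
\end{prop}

\demo Put
\begin{equation}\label{L}
Ls=\frac1n\sum_i\cX(s\epsilon^i)\,e_i .
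\end{equation}
Since $(Ss)\epsilon^i=S(s\epsilon^i)$, the Leibniz rule and (\ref{dual}) give
$L(Ss)=(\cX S)s+SLs$ for all $S\in\fA$. Thus $ad_L=\cX$, and the case
$S\in\cZ$ shows that $L\in\cA(E)$. The commutant of $\fA$ being $\cZ$, the
other solutions of $ad_T=\cX$ are the operators $L+f$ with $f\in\cZ$. As
$\tau(L+f)=\tau(L)+nf$, exactly one of them is killed by $\tau$, namely
$D=L-\frac1n\tau(L)$.

Let $\cX$ be real and $H=H(D)$. By the definition of $H$,
\[
\langle s,HSt\rangle-\langle S^*s,Ht\rangle
=\langle s,(\cX S)t\rangle-\langle(\cX S^*)s,t\rangle=0 ,
\]
so $H$ commutes with $\fA$ and is a function. In a local orthonormal frame with
$u_1\wedge\dots\wedge u_n=\nu$ one has $\tau(D)=\sum_j\langle u_j,Du_j\rangle$.
Hence $nH=\tr H=2\operatorname{Re}\tau(D)=0$.\findem

By uniqueness, $\cX\mapsto D_\cX$ is $\cZ$-linear and $D_{ad_\gamma}=\gamma$
for $\gamma\in\fA_0$. The symbol of $D_\cX$ is $X$, so $X=0$ forces
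$D_\cX\in\fA_0$. On the other hand, any vector field $X$ is the symbol of
$T:s\mapsto\sum_iX(\epsilon^i(s))\,e_i$, and then $X=\rho(ad_T)$. Therefore
\begin{equation}\label{rho}
\rho\mbox{ is onto},\qquad\quad\ker\rho=\{ad_\gamma\ :\ \gamma\in\fA_0\}.
\end{equation}
Replacing $\cX$ by $\frac12(\cX+\cX^\dagger)$, one sees also that every real
vector field comes from a real derivation.

The operator $D_\cX$ is not new. It appears in \cite[Proposition~8]{DVM}, where
it is built out of a connection and its $1$-form, hence after the theorem.
The relation between $\der(\fA)$ and first order operators is also studied in
\cite[Proposition~4.7]{LM} and, for affine varieties, in \cite[\S3.6]{GIN}.
Formula (\ref{L}) is a summed version of the formula
$Tx=\delta(x\otimes\varphi)z$, with $\varphi(z)=1$, which implements a
derivation $\delta$ of an operator algebra \cite{CHE} (see \cite{HLZ} for
derivations in the setting of Hilbert modules). It can also be read as a
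Grassmann connection, in the sense of \cite{CON}, on the projective left
$\fA$-module $\Gamma(E)$.

\section{Connections as noncommutative $1$-forms}\label{conn}

The next lemma shows that the choice between the two spaces of $1$-forms plays
no role in what follows.

\begin{lem}\label{finite}
Every normalized form $\alpha\in\underline\Omega^1_\der(\fA)$ belongs to
$\Omega^1_\der(\fA)$.
\end{lem}

\demo Let $E_{ij}=e_i\epsilon^j$. From (\ref{dual}) we get the familiar
identity for matrix units, $\sum_{i,j}E_{ij}SE_{ji}=\tr S$. The form
$\beta=\frac1n\sum_{i,j}E_{ij}\,\hat dE_{ji}$ is therefore normalized:
$\beta(ad_\gamma)=\frac1n\tr\gamma-\gamma$. By (\ref{rho}),
$\alpha-\beta=\omega\circ\rho$ for some $\cZ$-linear map
$\omega:\Gamma(TM)\to\fA$, and (b) gives
$\alpha=\beta+\sum_a\omega(Y_a)\,\hat dx^a$.\findem

\begin{theo}\label{main}
The relation
\begin{equation}\label{key}
\nabla^E_X=D_\cX+\alpha(\cX)\qquad\mbox{for all }\cX\in\der(\fA)
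\end{equation}
defines an affine isomorphism $\nabla^E\mapsto\alpha$ from the space of all
connections on $E$ onto the space of normalized forms in $\Omega^1_\der(\fA)$.
Moreover:\\
(i) every derivation decomposes as $\cX=\nabla_X-ad_{\alpha(\cX)}$, that is,
$\hat d=\nabla-ad_\alpha$ on $\fA$;\\
(ii) $\nabla^E$ is an $SU(n)$-connection if and only if $\alpha$ is traceless
and antihermitian.
\end{theo}

\demo Let $\nabla^E$ be given. The operators $\nabla^E_X$ and $D_\cX$ have the
same symbol, so their difference $\alpha(\cX)$ lies in $\fA$. It is
$\cZ$-linear in $\cX$, and it is normalized because $D_{ad_\gamma}=\gamma$.
By Lemma~\ref{finite}, $\alpha\in\Omega^1_\der(\fA)$.

Let a normalized $\alpha$ be given. Then $D_\cX+\alpha(\cX)$ has symbol $X$, is
$\cZ$-linear in $\cX$, and vanishes on $\ker\rho$. By (\ref{rho}) it factors
through $\rho$, and so defines a connection. Both constructions solve
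(\ref{key}), so they are affine and inverse to each other.

Applying $ad$ to (\ref{key}) gives (i). Applying $\tau$ and, for real $\cX$,
applying $H$, we obtain from Proposition~\ref{D} and (\ref{tauH})
\[
\tau(\nabla^E_X)=\tr\alpha(\cX),\qquad\quad
H(\nabla^E_X)=\alpha(\cX)+\alpha(\cX)^* .
\]
Since every (real) vector field comes from a (real) derivation, this proves
(ii).\findem

Theorem~\ref{main} contains Proposition~3 and Corollary~5 of \cite{DVM}. The
form considered there is the traceless solution of (i), which is unique because
the center of $\fA$ is $\cZ$. For an $SU(n)$-connection it is therefore our
$\alpha$, and the isomorphism in (ii) is the canonical one of \cite{DVM}. For
an arbitrary connection it is the traceless part of $\alpha$, which is again
normalized and so lies in $\Omega^1_\der(\fA)$. Keeping the trace is what makes
the correspondence bijective on all connections.

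Describing a connection by a normalized form, or by its difference with a
representation, is standard for Lie algebroids \cite{MAC}, \cite[\S3]{LM}.
What (\ref{L}) provides is the representation itself, with no prior knowledge
of $\der(\fA)$.

\section{Curvature and gauge transformations}\label{curv}

Propositions~6 and~7 of \cite{DVM} now follow by taking commutators. Recall
that
\[
\hat d\alpha(\cX,\cY)=\cX\alpha(\cY)-\cY\alpha(\cX)-\alpha([\cX,\cY]),\qquad
(\cL_\cY\alpha)(\cX)=\cY\alpha(\cX)-\alpha([\cY,\cX]) .
\]

\begin{cor}
Let $\alpha$ be the form of a connection $\nabla^E$ with curvature $R^E$.\\
(i) $R^E(X,Y)=\hat d\alpha(\cX,\cY)+[\alpha(\cX),\alpha(\cY)]$.\\
(ii) For $U\in\fA$ invertible, the form of $U^{-1}\nabla^EU$ is
$U^{-1}\alpha U+U^{-1}\hat dU$. For $\xi\in\fA_0$, its derivative at $t=0$
along $U=e^{-t\xi}$ is $-\hat d\xi-[\alpha,\xi]=\cL_{ad_\xi}\alpha$.\\
(iii) If $\nabla^E$ is an $SU(n)$-connection and $\cY$ is real, then
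$\alpha+\cL_\cY\alpha$ is the form of an $SU(n)$-connection.
\end{cor}

\demo The commutator $[D_\cX,D_\cY]$ kills $\nu$ and induces $[\cX,\cY]$ on
$\fA$, so it equals $D_{[\cX,\cY]}$. Substituting (\ref{key}) in
$[\nabla^E_X,\nabla^E_Y]-\nabla^E_{[X,Y]}$ gives (i), and substituting it in
$U^{-1}\nabla^E_XU$ gives the first claim of (ii). In the same way,
\[
(\cL_\cY\alpha)(\cX)=[D_\cY,\nabla^E_X]-\nabla^E_{[Y,X]} .
\]
For $\cY=ad_\xi$ this is $[\xi,\nabla^E_X]=-\cX\xi-[\alpha(\cX),\xi]$, which
completes (ii). In (iii), the right hand side vanishes when $X=0$, kills $\nu$,
and preserves the hermitian form when $X$ is real, since the last two
properties pass to commutators. By (\ref{tauH}), $\cL_\cY\alpha$ is traceless
and antihermitian, and Theorem~\ref{main} applies to
$\alpha+\cL_\cY\alpha$.\findem

\section{Conclusions}

The theorem is that of \cite{DVM}, and the contribution of this note is the
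proof. The earlier argument is brief once three things are granted. The first
is that derivations vanishing on the center are inner; this exact sequence is
stated without proof in \cite{DVM} and rests on the description of the
derivations of $M_n(\mathbb C)$. The second is the local form $X+ad_\gamma$ of
a derivation, with its inhomogeneous transformation law or the equivalent
identification with an Atiyah algebroid; this is how a $1$-form is turned back
into a connection on $E$. The third is the equality of the two differential
calculi, obtained from a finite trivializing cover and the results of
\cite{DVKM} on matrix valued functions.

None of these is assumed here. One application of the Leibniz rule to
(\ref{L}) replaces the first two, and the exact sequence (\ref{rho}) comes out
as a consequence. The part of the third that the theorem needs is the short
computation of Lemma~\ref{finite}. The two halves of the $SU(n)$ condition also
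separate: the trace of $\alpha$ measures the derivative of $\nu$, and its
hermitian part measures the derivative of the hermitian form. Omitting $H$
throughout therefore proves the statement for $SL(n,\mathbb C)$-bundles as
well.

\end{document}
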